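\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cc{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\dist}{dist}

\title{Antisymmetric Sets and Support Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is {\em antisymmetric} for a uniform algebra if each member of
the algebra that is real on the set is constant on it. A {\em support
set} is the closed support of a representing measure. Support sets are
antisymmetric, and in 1978 Sarason asked whether every antisymmetric
set for $H^\infty+C$ lies in a support set. We prove three things.
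(1) The answer is no. In fact $H^\infty+C$, and every countably
generated Douglas algebra other than $H^\infty$, has a maximal
antisymmetric set that is not the support of any finite measure.
(2) The maximal antisymmetric sets for $H^\infty+C$ are precisely the
maximal closed sets that can be approximated from within by single
support sets. (3) The iterated Shilov decomposition of $H^\infty+C$
reaches the Bishop decomposition at the first uncountable ordinal, and
no sooner.
\end{abstract}

\section{Introduction}

Our subject is the algebra $H^\infty+C$, and the relation between two
ways of cutting its Shilov boundary into small pieces.

Let $B$ be a uniform algebra on a compact Hausdorff space $X$. We shall
be concerned with the following notions.

\medskip
A set $S\subseteq X$ is {\em antisymmetric} for $B$ if each $f\in B$
that is real on $S$ is constant on $S$. The maximal antisymmetric sets
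form a partition of $X$ into closed sets, the {\em Bishop
decomposition}. Bishop \cite{Bishop} proved that a continuous function
belongs to $B$ as soon as it agrees with a member of $B$ on each of them.

\medskip
A {\em support set} for $B$ is the closed support of a probability
measure on $X$ that is multiplicative on $B$.

\medskip
The {\em level sets} of a closed set $S$ are the classes obtained by
calling two points of $S$ equivalent when no $f\in B$ that is real on
$S$ separates them. The level sets of $X$ form the {\em Shilov
decomposition}. Following Bishop, one may iterate. Put
$\cS_0(B)=\{X\}$, let $\cS_{\alpha+1}(B)$ consist of the level sets of
the members of $\cS_\alpha(B)$, and at a limit ordinal take the common
refinement of the earlier partitions. An antisymmetric set is never
split, so the process eventually stops at the Bishop decomposition.

\medskip
Every support set is antisymmetric. For the disk algebra, the circle is
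both a support set and the only maximal antisymmetric set. In general
there is no converse: Cole's counterexample to the peak point
conjecture (see \cite[Appendix]{Browder}) is a proper uniform algebra
whose support sets are all singletons.

For $H^\infty+C$, regarded as a uniform algebra on the maximal ideal
space of $L^\infty$, there were good reasons to expect a converse.
Membership of this algebra can be tested on support sets, just as
Bishop's theorem tests it on antisymmetric sets. So can the compactness
of a semicommutator of Toeplitz operators \cite{ACS, Volberg}. Moreover,
Hoffman showed that maximal support sets exist (see \cite{Budde}).
Sarason \cite{S1} posed the following problem.

\begin{quote}
{\em Is every antisymmetric set for $H^\infty+C$ contained in a
support set?}
\end{quote}

It comes to the same to ask whether every maximal antisymmetric set is
a support set. The closest earlier results known to us are these.
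Sarason \cite{S2} proved that the Shilov and Bishop decompositions of
$H^\infty+C$ differ, so that the process above does not stop at
$\alpha=1$. Gorkin \cite{Gorkin} proved that some maximal antisymmetric
sets are singletons, and hence are support sets. Izuchi \cite{I1, I2}
studied the interplay between support sets and the Shilov
decomposition. As far as we know, the problem itself has remained open.

We show that the answer is negative, by a wide margin. There is a
maximal antisymmetric set that has $\cc=2^{\aleph_0}$ pairwise disjoint
nonempty relatively open subsets (Corollary \ref{C:sarason}). Such a
set is not the support of any finite measure, multiplicative or not.

What is true is a finite form of the statement. If finitely many open
sets meet a maximal antisymmetric set $S$, then one support set inside
$S$ meets them all, and this property characterises the Bishop
decomposition (Theorem \ref{T:approx} and Corollary \ref{C:approx}).
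The two results together allow us to find the exact length of the
iterated Shilov decomposition of $H^\infty+C$. It is $\omega_1$
(Theorems \ref{T:upper} and \ref{T:lower}).

Our starting point is a standard fact used in the work of Gorkin and O'Farrell on
pervasive algebras \cite[Section 5]{GO}. A real function in the algebra
is constant on each support set, so the closure of a union of support
sets is antisymmetric provided that something forces the constants to
agree. In \cite{GO} they agree because the measures represent the same
character. The same section studies, after Guillory and Izuchi, support
sets that are minimal relative to a prescribed set of characters. For
$H^\infty+C$ representing measures are unique, so the first device
yields only support sets. Our construction resembles the second: we take a closed
set that is minimal relative to a whole directed family of sets of
characters, and it is minimality that forces the constants to agree.
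The use of a minimal closed set to obtain antisymmetry is familiar from
Ransford's proof of Bishop's theorem \cite{Ransford}. Our positive
results rest on Uchiyama's extension of a theorem of Garnett and Jones
about BMO.

Section \ref{S:prelim} fixes notation and records the results we quote.
Section \ref{S:minimal} answers Sarason's question. Section
\ref{S:approx} describes the maximal antisymmetric sets, and Section
\ref{S:length} deals with the iterated decomposition. A few questions
are collected at the end.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Definitions}

General references are \cite{Gamelin} and \cite{Garnett}. We use the
map $\kappa(z)=(z-i)/(z+i)$ to move from the disk to the upper
half-plane $\Pi$. Thus $L^\infty=L^\infty(\R)$, $H^\infty=H^\infty(\Pi)$
and $C=C(\R\cup\{\infty\})$. From now on,
$$ X=M(L^\infty),\qquad A=H^\infty+C, $$
where $M(\cdot)$ denotes the maximal ideal space. We identify
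$L^\infty$ with $C(X)$. A measurable set $E\subseteq\R$ determines the
clopen set $\widetilde E=\{x\in X:\chi_E(x)=1\}$. Every clopen set has
this form, and the clopen sets are a base for the topology. A real
function in $L^\infty$ is nonnegative on $\widetilde E$ exactly when it
is nonnegative almost everywhere on $E$.

Each $\phi\in M(H^\infty)$ has a unique representing measure $\mu_\phi$
on $X$. We write $\supp\phi$ for its closed support, and $\mu_\phi(E)$
for $\mu_\phi(\widetilde E)$. The map $\phi\mapsto\int f\,d\mu_\phi$ is
continuous for each $f\in L^\infty$. For $z=x+iy\in\Pi$ we have
$\supp z=X$ and
\begin{equation}\label{E:poisson}
\mu_z(E)=\frac1\pi\int_E\frac{y\,dt}{(t-x)^2+y^2}.
\end{equation}
In particular, the interval of length $y$ centred at $x$ has
$\mu_z$-measure $\frac2\pi\arctan\frac12$, which exceeds $\frac14$.

We have $M(A)=M(H^\infty)\setminus\Pi$, and $\mu_\phi$ is
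multiplicative on $A$ when $\phi\in M(A)$. Unless another algebra is
named, support sets, level sets and antisymmetry refer to $A$. So the
support sets are the sets $\supp\phi$ with $\phi\in M(A)$. Each lies in
a {\em fibre} $\{x\in X:\kappa(x)=\lambda\}$. For closed $S\subseteq X$
put
$$ \widehat S=\{\phi\in M(A):\supp\phi\subseteq S\}. $$
This set is compact, since it is defined by the conditions
$\mu_\phi(U)=0$ for the clopen sets $U$ that miss $S$. The operation
$S\mapsto\widehat S$ commutes with intersections. Closures of subsets
of $\Pi$ are taken in $M(H^\infty)$.

A {\em peak set} for a uniform algebra is a nonempty set $P$ for which
the algebra contains a function $q$ with $q=1$ on $P$ and $|q|<1$
elsewhere. A {\em weak peak set} is a nonempty intersection of peak
sets. By compactness, each neighbourhood of a weak peak set $S$ contains
a peak set that contains $S$. A {\em Douglas algebra} is a closed
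algebra between $H^\infty$ and $L^\infty$. It is {\em countably
generated} if it is generated by $H^\infty$ and countably many further
functions.

\subsection{Some quoted results}

The first is standard; see \cite[Section II.12]{Gamelin}.

\begin{prop}\label{P:peak}
If $S$ is a weak peak set for $H^\infty$, then $H^\infty|S$ is closed
in $C(S)$, and each weak peak set for $H^\infty|S$ is a weak peak set
for $H^\infty$.
\end{prop}

We need three facts that may be found in \cite[Chapters VI, VIII,
IX]{Garnett}. By the Chang--Marshall theorem, a Douglas algebra $B$ is
generated by $H^\infty$ and the conjugates of the inner functions that
are invertible in $B$; moreover $A\subseteq B$ unless $B=H^\infty$. By
Carleson's corona theorem, $\Pi$ is dense in $M(H^\infty)$. By duality
and Fefferman's inequality, there is an absolute constant $c_0$ with
\begin{equation}\label{E:fefferman}
\dist(f,H^\infty)\le c_0\|f\|_{\rm BMO},\qquad f\in L^\infty.
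\end{equation}

The next result is the one-dimensional case of
\cite[Theorem 1]{Uchiyama}. For two sets it is due to Garnett and Jones
\cite{GJ}; see also \cite{Jones}.

\begin{thm}[Uchiyama]\label{T:uchiyama}
Let $\lambda>1$, and let $E_1,\ldots,E_n\subseteq\R$ be measurable sets
such that $\min_j|I\cap E_j|/|I|<2^{-2\lambda}$ for every bounded
interval $I$. Then there are measurable $f_j:\R\to[0,1]$ with
$\sum_jf_j=1$, with $f_j=0$ almost everywhere on $E_j$, and with
$\|f_j\|_{\rm BMO}\le c(n)/\lambda$, where $c(n)$ depends only on $n$.
\end{thm}

\subsection{Support Sets and Level Sets}

The following two lemmas are well known. We include the short proofs.

\begin{lem}\label{L:basic}
(a) If $\phi\in M(A)$ and $h\in A$ is real on $\supp\phi$, then $h$
equals the constant $\phi(h)$ on $\supp\phi$.

(b) If $S$ is a weak peak set for $H^\infty$, $\phi\in M(H^\infty)$ and
$\mu_\phi(S)>0$, then $\supp\phi\subseteq S$. In particular, if
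$S\ne X$, then $\mu_i(S)=0$.
\end{lem}

\begin{proof}
(a) The number $c=\phi(h)$ is real, and
$\int(h-c)^2d\mu_\phi=\phi(h-c)^2=0$.

(b) Let $q$ peak on a set $P\supseteq S$. Then
$\phi(q)^m=\int q^md\mu_\phi\to\mu_\phi(P)>0$. This forces $\phi(q)=1$
and $\mu_\phi(P)=1$. So $\supp\phi$ lies in every such $P$.
\end{proof}

\begin{lem}\label{L:douglas}
Let $B\ne H^\infty$ be a Douglas algebra, and let $S\in\cS_\alpha(B)$
with $\alpha\ge1$. Then $S$ is a weak peak set for $H^\infty$,
$S\ne X$, and $B|S=A|S=H^\infty|S$. This applies, in particular, to each
maximal antisymmetric set for $B$.
\end{lem}

\begin{proof}
Fix $x\in S$. Let $P$ be the set of points at which each inner function
$b\in B^{-1}$ takes the value $b(x)$. The functions
$(1+\overline{b(x)}b)/2$ show that $P$ is a weak peak set for
$H^\infty$. By the Chang--Marshall theorem and Proposition
\ref{P:peak}, $P\ne X$ and $B|P=H^\infty|P$. Since $\Re b$ and $\Im b$
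belong to $B$, the member of $\cS_1(B)$ through $x$ lies in $P$.

If $T\subseteq P$ is a weak peak set for $H^\infty$ containing $x$, and
$h\in B$ is real on $T$, then for small $\varepsilon>0$ the function
$1-\varepsilon(h-h(x))^2$ belongs to $H^\infty|T$ and peaks on
$T\cap\{h=h(x)\}$. The result now follows from Proposition \ref{P:peak},
by induction on $\alpha$.
\end{proof}

\section{Minimality and Antisymmetry}\label{S:minimal}

\subsection{Producing antisymmetric sets}

Let $D$ and $D'$ be subsets of $\Pi$. We say that a closed set
$S\subseteq X$ {\em carries} $D$ if $\widehat S$ meets $\clos D$. We say
that $D$ {\em dominates} $D'$ if there is a real number $s$ such that
$$ z+s\,\Im z\in D'\quad\hbox{for all } z\in D. $$

\begin{lem}\label{L:carry}
(a) If each member of a chain of closed subsets of $X$ carries $D$,
then so does their intersection.

(b) Let $S\subseteq X$ be closed, and let $\cD$ be a nonempty family of
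subsets of $\Pi$. Suppose that for all $D_1,\ldots,D_n\in\cD$ there is a
set $D$ that is carried by $S$ and dominates each $D_j$. Then one level
set of $S$ carries every member of $\cD$.
\end{lem}

\begin{proof}
(a) The sets $\widehat S\cap\clos D$ form a chain of nonempty compact
sets.

(b) First suppose that $D$ dominates $D'$, with shift $s$, and that
$\phi\in M(A)\cap\clos D$. We claim that there is
$\psi\in M(A)\cap\clos D'$ with $\supp\psi\subseteq\supp\phi$. Since
$1+u^2\le2(1+s^2)(1+(u-s)^2)$ for real $u$, formula \eqref{E:poisson}
gives
$$ \mu_{z+s\Im z}\le2(1+s^2)\,\mu_z. $$
Take a net in $D$ converging to $\phi$, and pass to a subnet along which
the shifted points converge, say to $\psi\in\clos D'$. Then
$\mu_\psi\le2(1+s^2)\mu_\phi$. Thus
$\supp\psi\subseteq\supp\phi\ne X$, and so $\psi\notin\Pi$. This proves
the claim.

Now let $\mathcal R$ be the set of all $h\in A$ that are real on $S$,
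and define a continuous map
$$ \rho:\widehat S\to\R^{\mathcal R},\qquad
\rho(\phi)=(\phi(h))_{h\in\mathcal R}. $$
The level sets of $S$ are the nonempty sets $S\cap\rho^{-1}(c)$. By
Lemma \ref{L:basic}(a), $\rho$ takes the constant value $\rho(\phi)$ on
$\supp\phi$.

Given $D_1,\ldots,D_n\in\cD$, choose $D$ as in the hypothesis, and
$\phi\in\widehat S\cap\clos D$. The claim provides
$\psi_j\in\widehat S\cap\clos D_j$ with
$\supp\psi_j\subseteq\supp\phi$, and then $\rho(\psi_j)=\rho(\phi)$ for
all $j$. So the compact sets $\rho(\widehat S\cap\clos D')$, for
$D'\in\cD$, have the finite intersection property. If $c$ belongs to
them all, then $S\cap\rho^{-1}(c)$ carries every member of $\cD$.
\end{proof}

\begin{prop}\label{P:minimal}
Let $\cD$ be a nonempty family of subsets of $\Pi$, any finitely many of
which are dominated by a single member of $\cD$. If a closed set
$P\subseteq X$ carries every member of $\cD$, then so does some closed
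antisymmetric subset of $P$.
\end{prop}

\begin{proof}
By Lemma \ref{L:carry}(a) and Zorn's lemma, there is a minimal closed
set $S\subseteq P$ that carries every member of $\cD$. By Lemma
\ref{L:carry}(b) and minimality, $S$ is one of its own level sets. That
is, $S$ is antisymmetric.
\end{proof}

\subsection{A Large Antisymmetric Set}

\begin{thm}\label{T:large}
Let $P\ne X$ be a peak set for $H^\infty$. Then there are $\cc$ pairwise
disjoint relatively clopen subsets of $P$, and an antisymmetric set
$S\subseteq P$ that meets every one of them.
\end{thm}

\begin{proof}
Let $q\in H^\infty$ peak on $P$. Then $1$ belongs to the essential range
of $q$. Since $q$ is not identically $1$, we have $q\ne1$ almost
everywhere.

Let $\Xi=\{0,1\}^\N$, and for $\xi\in\Xi$ let $\xi|k\in\{0,1\}^k$ be the
string of its first $k$ terms. For each $k\ge1$, regard $\{0,1\}^k$ as
an alphabet, and choose a finite word
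$$ v_k(1)\,v_k(2)\cdots v_k(L_k) $$
in this alphabet in which every word of length $k$ occurs as a block of
consecutive letters. We are going to write these words along short
horizontal rows in $\Pi$.

Choose distinct real numbers $x_k$ such that $q$ has a nontangential
limit $q(x_k)$ with $|1-q(x_k)|<1/k$. Passing to a subsequence, we may
assume that $(x_k)$ is strictly monotone, so that the $x_k$ have
pairwise disjoint neighbourhoods. Put
$$ z_{k,j}=x_k+(j+i)y_k,\qquad 1\le j\le L_k, $$
and let $I_{k,j}$ be the open interval of length $y_k$ centred at
$\Re z_{k,j}$. Here we take $y_k>0$ so small that $|1-q(z_{k,j})|<1/k$
for each $j$, and all the intervals $I_{k,j}$ are pairwise disjoint.
Since $q\ne1$ almost everywhere, there is $\eta_k>0$ such that the sets
$$ J_{k,j}=\{t\in I_{k,j}:|1-q(t)|\ge\eta_k\} $$
satisfy $\mu_{z_{k,j}}(J_{k,j})\ge\frac14$ for $1\le j\le L_k$. For
$\xi\in\Xi$ define
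$$ E_\xi=\bigcup\{J_{k,j}:v_k(j)=\xi|k\}. $$
If $\xi\ne\xi'$, then $\xi|k\ne\xi'|k$ for all large $k$, so
$E_\xi\cap E_{\xi'}$ is a finite union of sets $J_{k,j}$. Hence $|1-q|$
is bounded away from zero on it. It follows that the sets
$\widetilde E_\xi\cap P$ are pairwise disjoint.

For a nonempty finite word $w=\xi_1\cdots\xi_n$ in the alphabet $\Xi$,
let $D_w$ be the set of those $z_{k,j}$ for which $j+n-1\le L_k$ and
$$ v_k(j+l-1)=\xi_l|k,\qquad 1\le l\le n. $$
This set has a point in the $k$-th row for every $k\ge n$. So
$\clos D_w$ contains a character $\phi$ with $\phi(q)=1$. Then
$\int(1-\Re q)\,d\mu_\phi=0$, whence $\supp\phi\subseteq P$ and
$\phi\in M(A)$. Thus $P$ carries $D_w$.

If $w$ is the concatenation of words $w_1,\ldots,w_r$, then $D_w$
dominates each $D_{w_l}$, the shift being the total length of
$w_1,\ldots,w_{l-1}$. By Proposition \ref{P:minimal}, there is a closed
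antisymmetric set $S\subseteq P$ that carries every $D_w$.

Finally, let $\xi\in\Xi$, and consider the one-letter word $\xi$. We
have $\mu_z(E_\xi)\ge\frac14$ for $z\in D_\xi$, and hence
$\mu_\phi(E_\xi)\ge\frac14$ for $\phi\in\clos D_\xi$. One such $\phi$
has its support in $S$. So $S$ meets $\widetilde E_\xi$.
\end{proof}

\subsection{Sarason's Question}

\begin{cor}\label{C:sarason}
Let $B=H^\infty+C$, or more generally let $B\ne H^\infty$ be a countably
generated Douglas algebra. Then $B$ has a maximal antisymmetric set $T$
with $\cc$ pairwise disjoint nonempty relatively open subsets.
Consequently:
\begin{enumerate}
\item $T$ is not the support of any finite measure.
\item $T$ is not contained in any support set for $B$.
\item $T$ is not the closure of a union of fewer than $\cc$ support
sets.
\end{enumerate}
For $B=H^\infty+C$, every fibre contains such a set.
\end{cor}

\begin{proof}
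By the Chang--Marshall theorem, $B$ is generated by $H^\infty$ and the
conjugates of a sequence $(b_n)_{n\ge1}$ of nonconstant inner functions.
For $B=A$ we take every $b_n$ equal to $\kappa$. Fix $x\in X$, and let
$P$ be the set on which $b_n=b_n(x)$ for all $n$. Then $P\ne X$, and
$$ \sum_{n\ge1}2^{-n-1}\bigl(1+\overline{b_n(x)}\,b_n\bigr) $$
peaks on $P$. By Proposition \ref{P:peak}, $B|P=H^\infty|P$. So the set
$S$ of Theorem \ref{T:large} is antisymmetric for $B$. Let $T$ be the
maximal antisymmetric set for $B$ that contains it. Since $\Re b_n$ and
$\Im b_n$ belong to $B$, we have $S\subseteq T\subseteq P$. The first
assertion follows.

The support of a finite measure on $T$ meets only countably many members
of a disjoint family of relatively open sets. This gives 1 and 3. A
support set for $B$ is antisymmetric for $B$, so if it contained $T$ it
would equal $T$. This gives 2.
\end{proof}

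Some restriction on $B$ is needed. If $E$ is a support set, let $B$ be
the closure of $\{f\in L^\infty:f|E\in H^\infty|E\}$. Its maximal
antisymmetric sets are $E$ (see \cite[Section 5.1]{GO}) and the points
outside $E$, and all of these are support sets.

\section{Approximation by Support Sets}\label{S:approx}

\subsection{Real partitions of unity}

We now show that support sets are the only obstruction to finding real
functions in $H^\infty|S$. Theorem \ref{T:uchiyama} gives functions that
are nearly real. To make them exactly real on $S$, we join a sequence of
them by means of peak functions. This kind of summation goes back to
Bishop, and a related device for turning approximate solutions into
exact ones appears in \cite{ABJS}.

\begin{prop}\label{P:partition}
Let $S\ne X$ be a weak peak set for $H^\infty$, and let
$U_1,\ldots,U_n$ be clopen subsets of $X$. Suppose that no support set
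contained in $S$ meets all the $U_j$. Then there are
$h_1,\ldots,h_n\in H^\infty$ such that
$$ h_j\ge0\ \hbox{ on }S,\qquad \sum_jh_j=1\ \hbox{ on }S,\qquad
h_j=0\ \hbox{ on }S\cap U_j. $$
\end{prop}

\begin{proof}
Give $\C^n$ the maximum norm. Let $\Delta$ be the simplex of vectors
with nonnegative entries summing to $1$, and let $\Delta_j$ be the face
on which the $j$-th entry vanishes.

\smallskip
Step $1^\circ$. We claim that for each $\varepsilon>0$ there is a clopen
set $N\supseteq S$ such that
$$ \min_j\mu_\phi(U_j\cap N)<\varepsilon
\quad\hbox{for all }\phi\in M(H^\infty). $$
If not, the compact sets
$\{\phi:\mu_\phi(U_j\cap N)\ge\varepsilon\hbox{ for all }j\}$ are
nonempty. They decrease with $N$, so they have a common point $\phi$.
By regularity, $\mu_\phi(U_j\cap S)\ge\varepsilon$ for all $j$. By Lemma
\ref{L:basic}(b), $\supp\phi\subseteq S$. So $\phi\in M(A)$, and
$\supp\phi$ is a support set of the excluded kind. This proves the
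claim.

If $I=(x-y,x+y)$, then $|I\cap E|/|I|\le\pi\mu_{x+iy}(E)$ by
\eqref{E:poisson}. So Theorem \ref{T:uchiyama} applies to the subsets of
$\R$ that correspond to the $U_j\cap N$, with $\lambda$ as large as we
please. Using \eqref{E:fefferman} as well, we obtain for each $k\ge1$ a
clopen set $N_k\supseteq S$, and vector functions $f^k\in(L^\infty)^n$
and $g^k\in(H^\infty)^n$, such that
$$ f^k(X)\subseteq\Delta,\qquad f^k(U_j\cap N_k)\subseteq\Delta_j,
\qquad\|g^k-f^k\|\le2^{-k}. $$
Note that $\|g^k\|\le2$ and $\|g^{k+1}-g^k\|\le2$.

\smallskip
Step $2^\circ$. We choose inductively clopen neighbourhoods
$W_1\supseteq W_2\supseteq\cdots$ of $S$, and functions
$p_k\in H^\infty$, so that
\begin{enumerate}
\item[(i)] $W_k\subseteq N_k\cap N_{k+1}$, $\mu_i(W_k)<2^{-k}$, and
$\sum_{l<k}|1-p_l|<2^{-k}$ on $W_k$;
\item[(ii)] $p_k=1$ on $S$, $|p_k|<2^{-k}$ off $W_k$, and
$\dist(p_k,[0,1])<2^{-k}$ on $X$.
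\end{enumerate}
Given the earlier choices, $W_k$ exists because $\mu_i(S)=0$ and the
earlier $p_l$ equal $1$ on $S$. To get $p_k$, let $q$ peak on a set
between $S$ and $W_k$. Put $\delta=2^{-k-2}$, and let $\theta$ map the
unit disk conformally onto the inside of the ellipse with major axis
$[-\delta,1]$ and minor semiaxis $\delta$, with $\theta(0)=0$ and
$\theta(1)=1$. Then $\theta$ belongs to the disk algebra, and
$p_k=\theta\circ q^m$ satisfies (ii) when $m$ is large.

\smallskip
Step $3^\circ$. Consider
$$ s_m=g^1+\sum_{l=1}^mp_l\,(g^{l+1}-g^l)\in(H^\infty)^n. $$
By (ii), this sequence converges uniformly off each $W_k$, and
$|s_m-g^1|\le2$ off $W_1$. On $W_k\setminus W_{k+1}$, we replace $p_l$ by
$1$ for $l<k$ and by $0$ for $l>k$, and find that
\begin{align*}
|s_m-g^{m+1}|&\le2\cdot2^{-k}&&(m<k),\\
|s_m-g^k-p_k(g^{k+1}-g^k)|&\le4\cdot2^{-k}&&(m\ge k).
\end{align*}
For the moment regard the clopen sets as subsets of $\R$. Then
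$\bigcap_kW_k$ is a null set, by (i). So $(s_m)$ is uniformly bounded
and converges almost everywhere, and its limit $h=(h_1,\ldots,h_n)$
belongs to $(H^\infty)^n$.

At almost every point of $W_k\setminus W_{k+1}$, if $t$ is the number in
$[0,1]$ nearest to the value of $p_k$, we have
$$ \bigl|h-\bigl((1-t)f^k+tf^{k+1}\bigr)\bigr|
\le(4+2+1)\,2^{-k}. $$
The vector $(1-t)f^k+tf^{k+1}$ lies in $\Delta$. If the point is in
$U_j$, the vector lies in $\Delta_j$, by (i). Since $W_k$ is, up to a
null set, the union of the sets $W_l\setminus W_{l+1}$ with $l\ge k$, we
get
$$ \dist(h,\Delta)\le7\cdot2^{-k}\ \hbox{ on }W_k,\qquad
\dist(h,\Delta_j)\le7\cdot2^{-k}\ \hbox{ on }W_k\cap U_j. $$
These inequalities hold almost everywhere, and therefore at every point
of the corresponding clopen subsets of $X$. As $S\subseteq W_k$ for all
$k$, we conclude that $h(S)\subseteq\Delta$ and
$h(S\cap U_j)\subseteq\Delta_j$.
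\end{proof}

\begin{cor}\label{C:level}
Let $S\ne X$ be a weak peak set for $H^\infty$. If finitely many open
sets meet the same level set of $S$, then some support set contained in
$S$ meets them all.
\end{cor}

\begin{proof}
Shrinking the open sets, we may assume they are clopen. If the
conclusion fails, take the $h_j$ of Proposition \ref{P:partition}. Each
is constant on the level set and vanishes at a point of it. But their
sum is $1$.
\end{proof}

\subsection{The Bishop Decomposition}

Call a nonempty closed set $S\subseteq X$ {\em approximable} if,
whenever finitely many open sets meet $S$, there is a support set
contained in $S$ that meets them all. In other words, $S$ is a limit, in
the Vietoris topology, of support sets that lie inside it.

\begin{thm}\label{T:approx}
Let $S\subseteq X$ be closed and nonempty. Each of the following
statements implies the next:
\begin{enumerate}
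\item $S$ is approximable.
\item Whenever two clopen sets meet $S$, some support set contained in
$S$ meets both.
\item $S$ is antisymmetric.
\end{enumerate}
If $S\ne X$ is a weak peak set for $H^\infty$, then all three are
equivalent.
\end{thm}

\begin{proof}
Clearly 1 implies 2. Suppose that $h\in A$ is real and nonconstant on
$S$. Then there are a number $c$ and two clopen sets meeting $S$, with
$\Re h<c$ on one and $\Re h>c$ on the other. By Lemma \ref{L:basic}(a),
no support set contained in $S$ meets both. So 2 implies 3. The last
assertion follows from Corollary \ref{C:level}, since an antisymmetric
set is its own level set.
\end{proof}

\begin{cor}\label{C:approx}
Each maximal antisymmetric set for a Douglas algebra $B\ne H^\infty$ is
approximable. The maximal antisymmetric sets for $H^\infty+C$ are
precisely the maximal approximable sets.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{L:douglas} and the theorem.
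The second follows from the first, because each approximable set lies in
a maximal antisymmetric set.
\end{proof}

\section{The Iterated Shilov Decomposition}\label{S:length}

\subsection{An upper bound}

\begin{thm}\label{T:upper}
For every Douglas algebra $B$, the partition $\cS_{\omega_1}(B)$ is the
Bishop decomposition.
\end{thm}

\begin{proof}
Since $X$ is antisymmetric for $H^\infty$, we may assume that
$B\ne H^\infty$. Let $S\in\cS_{\omega_1}(B)$. By Lemma \ref{L:douglas},
it is enough to verify statement 2 of Theorem \ref{T:approx}.

Let $U$ and $V$ be clopen sets that meet $S$. For
$1\le\alpha<\omega_1$, let $S_\alpha$ be the member of $\cS_\alpha(B)$
that contains $S$. Both $U$ and $V$ meet the level set $S_{\alpha+1}$ of
$S_\alpha$. By Lemma \ref{L:douglas} and Corollary \ref{C:level},
$\widehat S_\alpha$ meets one of the compact sets
$$ K_n=\{\phi\in M(A):\mu_\phi(U)\ge1/n\hbox{ and }
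\mu_\phi(V)\ge1/n\}. $$
Some $n$ serves for uncountably many $\alpha$. Since the $S_\alpha$
decrease, it serves for all $\alpha<\omega_1$. By compactness, $K_n$
meets $\bigcap_\alpha\widehat S_\alpha=\widehat S$. So a support set
contained in $S$ meets both $U$ and $V$.
\end{proof}

\subsection{The bound is attained}

The case $\alpha=1$ of the next theorem is Sarason's result \cite{S2}.
We use words again, but now each concatenation lowers an ordinal rank.
Lemma \ref{L:carry} then keeps the letters together for $\alpha$ steps,
whereas Theorem \ref{T:approx} shows that they cannot stay together for
ever.

\begin{thm}\label{T:lower}
For each countable ordinal $\alpha\ge1$, some member of
$\cS_\alpha(H^\infty+C)$ is not antisymmetric. Thus the iterated Shilov
decomposition of $H^\infty+C$ has length exactly $\omega_1$.
\end{thm}

\begin{proof}
Step $1^\circ$: {\em Patterns.} Take infinitely many {\em letters}
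$a_1,a_2,\ldots$, and call each of them a pattern of rank $\alpha$.
Recursively, if $p_1,\ldots,p_r$ are patterns ($r\ge1$), and the ordinal
$\beta$ is less than the rank of each, call $p=(\beta;p_1,\ldots,p_r)$ a
pattern of rank $\beta$. Let $n(p)$ be the number of letters in $p$,
counted with repetition. There are only countably many patterns, so we
can assign to them {\em distinct} integers $g(p)\ge n(p)^2$.

A {\em copy} of a letter is an integer labelled with that letter. A copy
of $p=(\beta;p_1,\ldots,p_r)$ consists of copies of $p_1,\ldots,p_r$,
its {\em children}, placed from left to right, with the first integer of
each at distance $g(p)$ from the last integer of the one before. The
{\em position} of a copy is its first integer. Any two copies of $p$ are
translates of one another.

Lay out a sequence of copies, the {\em roots}, from left to right along
the positive axis, using each pattern infinitely often. For $k\ge2$,
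make the gap before the $k$-th root at least the square of the total
number of integers in the first $k$ roots. From now on, a copy means a
root or a descendant of one. Let $\Lambda$ be the set of all the
integers used. Distinct points of $\Lambda$ are at least $4$ apart, and
\begin{equation}\label{E:sparse}
\hbox{an interval of length $\ell\ge1$ contains at most $\sqrt\ell$
points of $\Lambda$.}
\end{equation}
To see this, we may suppose the interval contains at least two points.
If they come from several roots, the last being the $k$-th, then $\ell$
is at least the gap before that root, and \eqref{E:sparse} follows.
Otherwise, take the copy furthest from the root that contains them all,
and let $p$ be its pattern. Two of the points lie in different children,
so $n(p)^2\le g(p)\le\ell$.

Let $\Lambda_p$ be the set of positions of the copies of $p$, and put
$$ D_p=\{j+i:j\in\Lambda_p\},\qquad
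E_p=\bigcup_{j\in\Lambda_p}\bigl(j-\tfrac12,\,j+\tfrac12\bigr). $$
If $p=(\beta;p_1,\ldots,p_r)$, then $D_p$ dominates each $D_{p_l}$.

\smallskip
Step $2^\circ$: {\em Choice of the set.} We find decreasing sets
$S_\beta\in\cS_\beta(A)$, for $\beta\le\alpha$, such that $S_\beta$
carries $D_p$ whenever $p$ has rank at least $\beta$.

The set $S_0=X$ carries every $D_p$, because $D_p$ is an infinite
sequence tending to $\infty$. Suppose that $\beta<\alpha$ and that
$S_\beta$ has been found. If $p_1,\ldots,p_r$ have rank at least
$\beta+1$, and $p=(\beta;p_1,\ldots,p_r)$, then $D_p$ is carried by
$S_\beta$ and dominates each $D_{p_l}$. So Lemma \ref{L:carry}(b)
provides $S_{\beta+1}$. At a limit ordinal we take the intersection, and
use Lemma \ref{L:carry}(a).

Put $S=S_\alpha$. For each letter $a$, the set $S$ carries $D_a$, and
$\mu_z(E_a)\ge\frac14$ on $D_a$. So $S$ meets $\widetilde E_a$. Also,
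$\kappa$ is constant on $S$, since $\alpha\ge1$. As $\kappa\to1$ along
$D_a$, the constant is $1$.

\smallskip
Step $3^\circ$: {\em $S$ is not antisymmetric.} Suppose that it is.
Among the patterns $p$ for which $S$ meets $\widetilde E_p$, fix one of
least rank. Choose a letter $a$ that does not occur in $p$. Then
$\Lambda_p$ and $\Lambda_a$ are disjoint, so $\dist(E_p,E_a)\ge1$. By
Lemma \ref{L:douglas} and Theorem \ref{T:approx}, there are
$\phi\in\widehat S$ and $\varepsilon>0$ with
$\mu_\phi(E_p)>\varepsilon$ and $\mu_\phi(E_a)>\varepsilon$.

By the corona theorem, $\phi$ is the limit of a net of points
$z=x+iy\in\Pi$. We may assume that they all satisfy
$\mu_z(E_p)>\varepsilon$ and $\mu_z(E_a)>\varepsilon$. Since
$\phi(\kappa)=1$, the net tends to $\infty$.

By \eqref{E:poisson}, $\mu_z\{t:|t-x|\ge R\}\le y/R$. Hence both $E_p$
and $E_a$ come within $y/\varepsilon$ of $x$, and it follows that
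$y\ge\varepsilon/2$. On the other hand, taking $R=2y/\varepsilon$ and
using \eqref{E:sparse}, we get
$$ \varepsilon<\mu_z(E_p)\le\frac\varepsilon2
+\frac{\sqrt{1+4y/\varepsilon}}{\pi y}, $$
which bounds $y$ above. So there is a constant $L$ such that, for each
$z$ in the net, $1/L\le y\le L$, and there are $j\in\Lambda_p$ and
$j'\in\Lambda_a$ within distance $L$ of $x$.

The net tends to $\infty$, and so do the gaps between the roots. So
eventually $j$ and $j'$ lie in the same root. The copy of $p$ at $j$
does not contain $j'$, because $a$ does not occur in $p$. Take the
nearest of its ancestors that does contain $j'$, and let $p'$ be the
pattern of that ancestor. Then $j$ and $j'$ lie in different children,
so $g(p')\le2L$. Thus $p'$ belongs to
$$ F=\{p':\hbox{$p'$ has smaller rank than $p$, and }g(p')\le2L\}. $$
This set is finite, since $g$ is injective. Hence the copies of its
members have bounded length, and the position of the ancestor is within
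a bounded distance of $x$. As $1/L\le y\le L$, formula
\eqref{E:poisson} gives a constant $\delta>0$ such that, eventually,
$$ \sum_{p'\in F}\mu_z(E_{p'})\ge\delta. $$
In the limit, $\mu_\phi(E_{p'})>0$ for some $p'\in F$. Then $S$ meets
$\widetilde E_{p'}$, contrary to the choice of $p$.

The last assertion of the theorem now follows from Theorem
\ref{T:upper}.
\end{proof}

\section{Final Questions}

We do not know the answers to the following.

1. For which Douglas algebras is every maximal antisymmetric set a
support set? Among the countably generated ones, only $H^\infty$ has
this property.

2. Is every maximal antisymmetric set for $H^\infty+C$ the closure of
the union of a chain of support sets? A chain of countable sets has a
union of cardinality at most $\aleph_1$, so Corollary \ref{C:sarason}
gives a negative answer if $\cc>\aleph_1$. Can that assumption be
removed?

3. The set constructed in Theorem \ref{T:lower} depends on $\alpha$. Is
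there a single point of $X$ whose class in $\cS_\alpha(H^\infty+C)$
shrinks at every countable stage?

4. Which maximal antisymmetric sets for $H^\infty+C$ are support sets?
Is it enough that the set should be the support of some finite measure?

\begin{thebibliography}{99}

\bibitem{ABJS} S. Axler, I. D. Berg, N. Jewell and A. Shields,
Approximation by compact operators and the space $H^\infty+C$,
Ann. of Math. 109 (1979), 601--612.

\bibitem{ACS} S. Axler, S.-Y. A. Chang and D. Sarason, Products of
Toeplitz operators, Integral Equations Operator Theory 1 (1978),
285--309.

\bibitem{Bishop} E. Bishop, A generalization of the Stone--Weierstrass
theorem, Pacific J. Math. 11 (1961), 777--783.

\bibitem{Browder} A. Browder, {\em Introduction to Function Algebras},
Benjamin, 1969.

\bibitem{Budde} P. Budde, Support sets and Gleason parts, Michigan Math.
J. 37 (1990), 367--383.

\bibitem{Gamelin} T. W. Gamelin, {\em Uniform Algebras}, Prentice-Hall,
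1969.

\bibitem{Garnett} J. B. Garnett, {\em Bounded Analytic Functions},
Academic Press, 1981.

\bibitem{GJ} J. B. Garnett and P. W. Jones, The distance in BMO to
$L^\infty$, Ann. of Math. 108 (1978), 373--393.

\bibitem{Gorkin} P. Gorkin, Decompositions of the maximal ideal space of
$L^\infty$, Trans. Amer. Math. Soc. 282 (1984), 33--44.

\bibitem{GO} P. Gorkin and A. G. O'Farrell, Pervasive algebras and
maximal subalgebras, Studia Math. 206 (2011), 1--24.

\bibitem{I1} K. Izuchi, $QC$-level sets and quotients of Douglas
algebras, J. Funct. Anal. 65 (1986), 293--308.

\bibitem{I2} K. Izuchi, Countably generated Douglas algebras, Trans.
Amer. Math. Soc. 299 (1987), 171--192.

\bibitem{Jones} P. W. Jones, Estimates for the corona problem, J. Funct.
Anal. 39 (1980), 162--181.

\bibitem{Ransford} T. J. Ransford, A short elementary proof of the
Bishop--Stone--Weierstrass theorem, Math. Proc. Cambridge Philos. Soc.
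96 (1984), 309--311.

\bibitem{S1} D. Sarason, Sets of antisymmetry and support sets for
$H^\infty+C$, in {\em 99 Unsolved Problems in Linear and Complex
Analysis}, Zap. Nauchn. Sem. LOMI 81 (1978); reprinted in {\em Linear
and Complex Analysis Problem Book}, Lecture Notes in Math. 1043,
Springer, 1984.

\bibitem{S2} D. Sarason, The Shilov and Bishop decompositions of
$H^\infty+C$, in {\em Conference on Harmonic Analysis in Honor of Antoni
Zygmund}, Wadsworth, 1983, 461--474.

\bibitem{Uchiyama} A. Uchiyama, The construction of certain BMO
functions and the corona problem, Pacific J. Math. 99 (1982), 183--204.

\bibitem{Volberg} A. L. Volberg, Two remarks concerning the theorem of
S. Axler, S.-Y. A. Chang and D. Sarason, J. Operator Theory 7 (1982),
209--218.

\end{thebibliography}

\end{document}
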